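# Singular Vectors of the Principal W-Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula, and product formulae, for every singular vector in every Verma module of the principal W-algebra of any simple Lie algebra at any non-critical level. All these vectors are created by one operator $O(\mu,\lambda)$, a series in complex powers of a single mode, whose coefficients are polynomials in two unrestricted highest weights. The operators compose transitively. Kent's formulae for the Virasoro algebra and Bajnok's for $W_3$ are special cases. The Virasoro singular vector at level $N$ is created by the $N$-th power of one first order operator, and exists exactly when the residue of that power vanishes.

---

The singular vectors of a chiral algebra govern its irreducible characters and the differential equations obeyed by its degenerate fields. For the principal W-algebras, of which the Virasoro algebra is the simplest, it is known where they occur: Arakawa [1] computed the irreducible characters, and Dhillon [2] determined the homomorphisms between Verma modules. Much less is known about the vectors themselves.

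For the Virasoro algebra, Benoit and Saint-Aubin (BSA) [3] wrote down the vectors $v_{p,1}$ and $v_{1,q}$, and Bauer et al. [4] gave a recursion for the general $v_{p,q}$. Kent [5], adapting the complex powers of Malikov, Feigin and Fuchs [6], expressed $v_{p,q}$ as a product of $p$ or $q$ analytically continued BSA operators. He suggested that the extensions of the Virasoro algebra have a similar structure. Fuchs [7] studied Kent's extended Verma modules further. More recently Millionshchikov [9] solved the recursion for $p=2$ and Watts [10] solved it in general, with denominators that vanish at certain central charges. For $W_3$, the work of Bowcock and Watts [11] and of Furlan, Ganchev and Petkova [12] led to Bajnok's version [13] of Kent's formula. Beyond rank two, the general formulae known to us [14,15] concern type $A$ and give vectors in Fock modules, in terms of free fields.

In this letter we treat all simple Lie algebras at once, working with the modes of the W-algebra itself. We first obtain a finite formula, (10), for an arbitrary singular vector. We then construct the operators $O(\mu,\lambda)$ and prove their composition law, (16). This establishes Kent's suggestion for every principal W-algebra, in a stronger form: a singular vector factorises through *any* sequence of intermediate highest weights.

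We begin with notation and the results we shall assume. Let $\mathfrak g$ be simple of rank $r$. Identify its Cartan subalgebra $\mathfrak h$ with $\mathfrak h^*$, so that long roots have $(\alpha,\alpha)=2$. The basic invariants of the Weyl group have degrees $2=d_1\le\dots\le d_r=d$, where $d$ is the Coxeter number and occurs only once. Put $e_i=d_i-1$. Let $\mathcal W$ be the principal W-algebra of $\mathfrak g$ at level $k$, and assume that $\kappa=k+h^\vee\neq0$. The following facts are standard [1,16,17,18].

(i) $\mathcal W$ is freely generated by fields $W^i(z)=\sum_mW^i_mz^{-m-d_i}$, $1\le i\le r$, with $W^1=L$ the Virasoro field. Any such choice of generators will do.

(ii) The Miura map embeds $\mathcal W$ in the algebra of $r$ free bosons with $J^b(z)J^{b'}(z')\sim\kappa\,\delta^{bb'}/(z-z')^2$. It sends $W^i$ to $P_i(J)$ plus terms with fewer than $d_i$ factors $J$, where the $P_i$ are basic invariants.

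(iii) Zhu's algebra of $\mathcal W$ is the polynomial algebra on the classes of the $W^i$. For each $\lambda\in\mathbb C^r$ the Verma module $M(\lambda)$ is generated by a vector $|\lambda\rangle$ with
$$W^i_m|\lambda\rangle=\delta_{m,0}\,\lambda_i|\lambda\rangle\qquad(m\ge0),\tag{1}$$
and the ordered monomials in the negative modes, applied to $|\lambda\rangle$, form a basis.

A *singular vector of weight* $\mu$ is a non-zero vector obeying (1) with $\mu$ in place of $\lambda$. In $M(\lambda)$ it lies at level $N=\mu_1-\lambda_1$. For $\mathfrak g=\mathfrak{sl}_2$ we have the Virasoro algebra, with $d=2$, $\lambda=h$, and $c=13-6t-6t^{-1}$ where $t=\kappa^{-1}$.

Our first task is to find the leading term of the commutator of two modes. The mode that takes over the role of $L_{-1}$ is
$$w=W^r_{-1}.$$
Let $\zeta\in\mathfrak h$ be an eigenvector of a Coxeter element with eigenvalue $e^{2\pi i/d}$. It lies on no reflecting hyperplane [19], so the gradients $\nabla P_i(\zeta)$ are linearly independent. A homogeneous invariant vanishes at $\zeta$ unless $d$ divides its degree. Hence $P_i(\zeta)=0$ for $i<r$, and $P_r(\zeta)\ne0$ because the invariants have no common zero other than the origin. It follows that the matrix
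$$\eta^{ij}=\frac{\kappa\,\big(\nabla P_i(\zeta),\nabla P_j(\zeta)\big)}{d\,P_r(\zeta)}\tag{2}$$
is invertible. Since $(\nabla P_i,\nabla P_j)$ is an invariant of degree between $2$ and $2d-2$, we have $\eta^{ij}=0$ unless $d_i+d_j=d+2$.

Call a mode a *letter* and a product of modes a *word*. Give the letter $W^i_m$ *degree* $d_i$, and give it *height*
$$\epsilon(W^i_m)=-(md+e_i),\qquad\text{except that}\quad\epsilon(w)=0.\tag{3}$$
Both quantities are additive on words. The negative modes other than $w$ have positive height, and the non-negative modes have negative height. We claim that
$$[W^i_m,W^j_n]=\eta^{ij}\,(md+e_i)\,\delta_{m+n,-1}\,w+R,\tag{4}$$
*where every word on the right has degree at most $d_i+d_j-2$, and every word in $R$ has height strictly greater than $\epsilon(W^i_m)+\epsilon(W^j_n)$.*

To prove this, start from
$$[W^i_m,W^j_n]=\sum_{l\ge0}\binom{m+e_i}{l}\big(W^i_{(l)}W^j\big)_{m+n}.$$
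By Wick's theorem the Miura image of $W^i_{(l)}W^j$ has at most $d_i+d_j-2$ factors $J$. The Jacobian of the $P_i$ is non-zero, so the derivatives $\partial^nP_i(J)$ are algebraically independent. Therefore $W^i_{(l)}W^j$ is a combination of normal products of derivatives of generators, each of degree at most $d_i+d_j-2$.

A mode of such a product is a sum of words of that degree. In each word the letters $W^l_s$ with $s\le-d_l$ stand to the left of the others. In particular, only finitely many of the words act non-trivially on a given vector of $M(\lambda)$.

If one of these words $u$ has $\ell$ letters, of which $\ell'$ equal $w$, then (3) gives
$$\epsilon(u)+(md+e_i)+(nd+e_j)=(d_i+d_j-2-\deg u)+(\ell-\ell').$$
Both brackets on the right are non-negative. They vanish together only if $u$ is a power of $w$ of degree $d_i+d_j-2$. This forces $u=w$, $m+n=-1$ and $d_i+d_j=d+2$. Every other word satisfies the asserted inequality.

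It remains to compute the coefficient of $w$ when $d_i+d_j=d+2$. Let $\beta$ be the coefficient of $W^r$ in $W^i_{(1)}W^j$, and $\beta'$ that of $\partial W^r$ in $W^i_{(0)}W^j$. The terms with $d$ factors $J$ in these two fields come from single contractions. They are
$$\kappa\,\big(\nabla P_i(J),\nabla P_j(J)\big)\qquad\text{and}\qquad\kappa\,\big(\partial\nabla P_i(J),\nabla P_j(J)\big).$$
Evaluate these differential polynomials at $J(z)=f(z)\zeta$, where $P_1,\dots,P_{r-1}$ vanish identically. The result is $\beta=d\,\eta^{ij}$ and $\beta'=e_i\,\eta^{ij}$. As $(\partial W^r)_{-1}=-(d-1)w$, the coefficient of $w$ is
$$(m+e_i)\beta-(d-1)\beta'=\eta^{ij}(md+e_i),$$
which proves (4).

Now introduce the dual generators $\check W^i=\sum_j(\eta^{-1})_{ji}W^j$, of conformal weight $d+2-d_i$. Comparing (4) with $[L_0,w]=w$ shows that $\check W^1=W^r$. For $\sigma=(i,m)$ with $m\ge0$ and $\sigma\neq(1,0)$, set
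$$y_\sigma=W^i_m,\qquad x_\sigma=\check W^i_{-m-1},\qquad\epsilon_\sigma=md+e_i,\qquad|\sigma|=m+1.\tag{5}$$
The $x_\sigma$, the $y_\sigma$, $w$ and $L_0$ form a basis for the span of the modes, and we use them as letters from now on. We have $\epsilon(x_\sigma)=\epsilon_\sigma=-\epsilon(y_\sigma)$. Equation (4) says that
$$[y_\sigma,x_\tau]=\delta_{\sigma\tau}\,\epsilon_\sigma\,w+\text{words of greater height},\tag{6}$$
and that every other commutator of two letters strictly increases the height. To leading order, then, the modes form a Heisenberg algebra with centre spanned by $w$ and $L_0$.

Let $I$ be a finite multiset of indices, in which $\sigma$ occurs $n_\sigma$ times. Write $x_I$ and $y_I$ for the corresponding products in a fixed order, with any zero modes on the left of $y_I$. Put $|I|=\sum n_\sigma|\sigma|$ and $\epsilon(I)=\sum n_\sigma\epsilon_\sigma$. Only finitely many $I$ have a given height.

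The vectors $x_Iw^b|\lambda\rangle$ with $b\ge0$ form a basis of $M(\lambda)$. Let $F^s$ be the span of those with $\epsilon(I)\ge s$. Then
$$u\,F^s\subset F^{s+\epsilon(u)}\qquad\text{for every word }u.\tag{7}$$
It is enough to show that $u|\lambda\rangle\in F^{\epsilon(u)}$, and we use induction on the degree. By (4), exchanging two adjacent letters changes $u|\lambda\rangle$ by finitely many terms $u'|\lambda\rangle$ with $\deg u'<\deg u$ and $\epsilon(u')\ge\epsilon(u)$. We may therefore assume that $u=x_Iw^by_JL_0^{\,l}$. Then $u|\lambda\rangle$ is a multiple of $x_Iw^b|\lambda\rangle$ and $\epsilon(I)\ge\epsilon(u)$, as required.

Moving one letter $A$ into place with (6) and (7), we find that modulo $F^{\epsilon(I)+\epsilon(A)+1}$,
$$\begin{aligned}
x_\sigma\cdot x_Iw^b|\lambda\rangle&\equiv x_{I+\sigma}\,w^b|\lambda\rangle,\\
w\cdot x_Iw^b|\lambda\rangle&\equiv x_I\,w^{b+1}|\lambda\rangle,\\
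y_\sigma\cdot x_Iw^b|\lambda\rangle&\equiv n_\sigma\epsilon_\sigma\,x_{I-\sigma}\,w^{b+1}|\lambda\rangle.
\end{aligned}\tag{8}$$

The closed formula follows quickly. Let $S$ be the linear map that removes one factor $w$ from a basis vector: $Sx_Iw^b|\lambda\rangle=x_Iw^{b-1}|\lambda\rangle$ if $b\ge1$, and $Sx_I|\lambda\rangle=0$. Given $\mu$, put $\mu_\sigma=\mu_i$ if $\sigma=(i,0)$, and $\mu_\sigma=0$ otherwise. Define
$$E=\sum_\sigma x_\sigma\,S\,(y_\sigma-\mu_\sigma).\tag{9}$$
This is a finite sum on each level, and it preserves the level. By (7) and (8), $E$ preserves $F^s$ and acts on $F^s/F^{s+1}$ as multiplication by $s$. Thus $1-E/s$ maps $F^s$ into $F^{s+1}$.

Let $v$ be a singular vector of weight $\mu$ at level $N\ge1$, and let $\gamma$ be its coefficient of $w^N|\lambda\rangle$. Then $Ev=0$ and $\gamma w^N|\lambda\rangle-v\in F^1$. Since $\epsilon_\sigma\le d|\sigma|-1$, the space $F^{Nd}$ contains no non-zero vector of level $N$. So $\prod_{s=1}^{Nd-1}(1-E/s)$ kills $\gamma w^N|\lambda\rangle-v$ and fixes $v$. In particular $\gamma\neq0$. We conclude that *every singular vector of weight $\mu$ at level $N\geq 1$ in $M(\lambda)$ is a multiple of*
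$$\boxed{\;\prod_{s=1}^{Nd-1}\Big(1-\frac Es\Big)\;w^N|\lambda\rangle\;}\tag{10}$$
This is our first main result. It needs no genericity assumption, and no denominator in it depends on $\lambda$ or $\mu$.

For the Virasoro algebra the operator is simply
$$E=\sum_{m\ge1}L_{-m-1}\,S\,L_m .$$
At level three, for instance,
$$\begin{aligned}
E\,L_{-1}^3|h\rangle&=6(h+1)L_{-2}L_{-1}|h\rangle+6(3h+1)L_{-3}|h\rangle,\\
E\,L_{-2}L_{-1}|h\rangle&=3L_{-2}L_{-1}|h\rangle+(4h+4+\tfrac c2)L_{-3}|h\rangle,\\
E\,L_{-3}|h\rangle&=5L_{-3}|h\rangle .
\end{aligned}$$
At $h=2t-1$, formula (10) gives the BSA vector $\big(L_{-1}^3-4tL_{-2}L_{-1}+(4t^2-2t)L_{-3}\big)|h\rangle$.

For $\mathfrak{sl}_n$ with $n\ge3$, take the Miura generators $W^{(l)}$, whose leading terms are the elementary symmetric polynomials, so that $W^{(2)}=-\kappa L$. The components of $\zeta$ are the $n$-th roots of unity, and (2) gives, on level $N$,
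$$E=-\frac1\kappa\sum_{l=2}^n\sum_{m\ge0}W^{(n+2-l)}_{-m-1}\,S\,\big(W^{(l)}_m-\delta_{m,0}\,\mu^{(l)}\big).$$
Here $\mu^{(l)}$ is the eigenvalue of $W^{(l)}_0$ on the singular vector.

We turn next to complex powers of $w$. Rather than adjoin them to a non-linear algebra, we construct a space on which they already act. Define a functional $\chi$ on $\bigoplus_\lambda M(\lambda)$ by
$$\chi\big(x_Iw^b|\lambda\rangle\big)=\delta_{I,\emptyset}.$$
By (7) and (8),
$$\chi\,x_\sigma=0,\qquad\chi\,w=\chi,\qquad\chi\,u=0\quad\text{if }\epsilon(u)>0.$$
So $\chi$ is the Whittaker functional of Gaiotto [20,21].

Let $G_s$ be the span of the functionals $\chi u$ with $\epsilon(u)\ge-s$, and let $G=\bigcup_sG_s$. Thus $G_{-1}=0$. The functional $\chi u$ vanishes if any initial segment of $u$ has positive height. By the ordering of the words in (4), only finitely many of them act non-trivially on a given element of $G$.

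The induction used for (7) now shows that $G_s$ is spanned by the finitely many functionals
$$\chi\,y_JL_0^{\,l},\qquad\epsilon(J)+l\le s.\tag{11}$$
Moreover, commuting $w$ to the left through a word produces only words of greater height, and $\chi w=\chi$. Hence
$$G_s\,(w-1)\subset G_{s-1}.$$
The binomial series
$$w^a=\sum_{l\ge0}\binom al(w-1)^l$$
therefore terminates on each $G_s$. It is polynomial in $a\in\mathbb C$ there, and obeys $w^aw^b=w^{a+b}$.

Let $\widehat M$ be the full dual of $G$. The modes and the $w^a$ act on it from the left, by transposition. Let $\widehat F^s$ be the annihilator of $G_{s-1}$. A word $u$ maps $\widehat F^s$ into $\widehat F^{s+\epsilon(u)}$, and $w^a-1$ maps $\widehat F^s$ into $\widehat F^{s+1}$. A series converges in $\widehat M$ if, for each $s$, all but finitely many of its terms lie in $\widehat F^s$. Evaluation of functionals maps every $M(\lambda)$ into $\widehat M$, commutes with the modes, and sends $F^s$ into $\widehat F^s$. We keep the symbol $|\lambda\rangle$ for the image of the highest weight vector.

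For $\phi\in G$ and words $u,u'$, the number $(u\,w^au'|\lambda\rangle)(\phi)$ is a polynomial in $a$ and $\lambda$, because each functional (11) is polynomial on $|\lambda\rangle$. So identities valid for all large integers $a$ extend to complex $a$. In particular (8) holds for complex $b$, with $\widehat F$ in place of $F$. Similarly the Leibniz rule extends to
$$w^a\,u=\sum_{l\ge0}\binom al\big((\operatorname{ad}w)^lu\big)\,w^{a-l}.\tag{12}$$
This sum terminates on each $G_s$, since $\operatorname{ad}w=\operatorname{ad}(w-1)$. Equation (12) is the commutation rule of Kent and Bajnok.

Fix $\lambda$ and $a\in\mathbb C$. Let $\widehat M_\Delta$ be the eigenspace of $L_0$ with eigenvalue $\Delta=\lambda_1+a$. It contains the vectors
$$v_I=x_I\,w^{a-|I|}|\lambda\rangle\in\widehat F^{\epsilon(I)}.$$
We claim that *every $\xi\in\widehat M_\Delta$ has a unique expansion $\xi=\sum_If_Iv_I$, and $\xi\in\widehat F^s$ exactly when $f_I=0$ for all $I$ with $\epsilon(I)<s$.*

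By (11), $\xi$ is determined by the numbers $\xi(\chi y_J)$, and it lies in $\widehat F^s$ exactly when they vanish for $\epsilon(J)<s$. The matrix $T_{JI}=v_I(\chi y_J)$ is polynomial in $a$ and $\lambda$. By (8),
$$T_{JI}=0\quad\text{if }\epsilon(J)<\epsilon(I),\qquad\quad T_{JI}=\delta_{IJ}\prod_\sigma n_\sigma!\,\epsilon_\sigma^{\,n_\sigma}\quad\text{if }\epsilon(J)=\epsilon(I).\tag{13}$$
The equations $\sum_IT_{JI}f_I=\xi(\chi y_J)$ are thus triangular, with non-zero integers on the diagonal. This proves the claim.

It follows that $M(\lambda)$ embeds in $\widehat M$, as the span of the $x_Iw^b|\lambda\rangle$ with $b$ a non-negative integer. It also follows that $\bigoplus_\Delta\widehat M_\Delta$ is the extended Verma module of $\lambda$ in Kent's sense, with infinite sums allowed. But this space was constructed without choosing $\lambda$. *All the extended Verma modules are the same module.*

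We can therefore expand any highest weight vector $|\mu\rangle$ in the basis attached to any other. With $a=\mu_1-\lambda_1$, we obtain a unique series
$$O(\mu,\lambda)=\sum_If_I(\mu,\lambda)\;x_I\,w^{a-|I|}\qquad\text{such that}\qquad O(\mu,\lambda)|\lambda\rangle=|\mu\rangle.\tag{14}$$
The value of $|\mu\rangle$ on $\chi y_J$ is zero or a monomial in $\mu$, and its value on $\chi$ is $1$. By (13), *$f_\emptyset=1$ and every $f_I$ is a polynomial in $\mu$ and $\lambda$.*

Conversely, (11) shows that a singular vector $\xi\in\widehat M$ of weight $\mu$ is determined by $\xi(\chi)$, and so equals $\xi(\chi)|\mu\rangle$. Hence, *whenever $M(\lambda)$ contains a singular vector of weight $\mu$, the series (14) terminates, and $O(\mu,\lambda)|\lambda\rangle$ is that vector.* One family of polynomials thus gives the coefficients of all the singular vectors, at all levels.

These polynomials also have a closed form. Let $\widehat E$ be the operator (9) with $S$ replaced by $w^{-1}$. The sum converges, because $x_\sigma\widehat M\subset\widehat F^{\epsilon_\sigma}$. The operator $\widehat E$ preserves $\widehat M_{\mu_1}$ and kills $|\mu\rangle$. By (8) it multiplies $v_I$ by $\epsilon(I)$, modulo $\widehat F^{\epsilon(I)+1}$. Since $w^a|\lambda\rangle-|\mu\rangle\in\widehat F^1$, the argument for (10) gives
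$$O(\mu,\lambda)|\lambda\rangle=\prod_{s=1}^\infty\Big(1-\frac{\widehat E}s\Big)\,w^{a}|\lambda\rangle.\tag{15}$$
The first $s$ factors already give every coefficient with $\epsilon(I)\le s$.

Each series (14) converges as an operator on $\widehat M$. Applying (14) repeatedly, we find that *for arbitrary weights $\lambda=\nu_0,\nu_1,\dots,\nu_n=\mu$,*
$$\boxed{\;O(\mu,\lambda)|\lambda\rangle=O(\nu_n,\nu_{n-1})\cdots O(\nu_2,\nu_1)\,O(\nu_1,\nu_0)|\lambda\rangle\;}\tag{16}$$
The right hand side can be reduced to the standard form using only (12) and the commutation relations. If $M(\lambda)$ has a singular vector of weight $\mu$, all terms with negative powers of $w$ cancel. Equations (14)–(16) are our second main result.

As a first application we obtain Kent's formulae for every $\mathfrak g$. Highest weights may be labelled by Weyl orbits of vectors $\Lambda\in\mathfrak h$. The $\lambda_i$ are then invariant polynomials in $\Lambda$, with $\lambda_1=(\Lambda,\Lambda)/2\kappa+\text{const}$. Suppose that
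$$2(\Lambda,\alpha)+2q\kappa=p\,(\alpha,\alpha)$$
for a root $\alpha$ and positive integers $p,q$. Then $M(\Lambda)$ has a singular vector $v^\alpha_{p,q}$ of weight $\Lambda-p\alpha$ at level $pq$. This is the Kac–Kazhdan theorem [22], transported by the exact reduction functor of [1].

Write $\alpha^\vee=2\alpha/(\alpha,\alpha)$, and define
$$\mathcal A(\Lambda)=O(\Lambda+\kappa\alpha^\vee,\Lambda),\qquad\mathcal B(\Lambda)=O(\Lambda-\alpha,\Lambda).$$
Reflection in $\alpha$ takes $\Lambda-p\alpha$ to $\Lambda+q\kappa\alpha^\vee$. So (16) gives
$$\begin{aligned}
v^\alpha_{p,q}&=\mathcal A\big(\Lambda+(q-1)\kappa\alpha^\vee\big)\cdots\mathcal A\big(\Lambda+\kappa\alpha^\vee\big)\,\mathcal A(\Lambda)\,|\Lambda\rangle\\
&=\mathcal B\big(\Lambda-(p-1)\alpha\big)\cdots\mathcal B(\Lambda-\alpha)\,\mathcal B(\Lambda)\,|\Lambda\rangle.
\end{aligned}\tag{17}$$
Counting from $j=0$ on the right, the leading powers of $w$ in the factors are respectively
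$$p+(2j+1-q)\frac{2\kappa}{(\alpha,\alpha)}\qquad\text{and}\qquad q+(2j+1-p)\frac{(\alpha,\alpha)}{2\kappa}.$$

When its leading power is a positive integer $n$, the operator $\mathcal A$ creates $v^\alpha_{n,1}$ and $\mathcal B$ creates $v^\alpha_{1,n}$. The weights at which this happens are Zariski dense, so $\mathcal A$ and $\mathcal B$ are the unique polynomial continuations of those operators. Thus (17) is Kent's pair of formulae for $\mathfrak{sl}_2$. For $\mathfrak{sl}_3$ it is Bajnok's, up to the placing of the powers of $w$.

The embedding diagrams are explained at the same time. Once normalised to have leading term $w^N$, every non-zero homomorphism $M(\mu)\to M(\lambda)$ is an inclusion of subspaces of $\widehat M$. Every diagram of such maps therefore commutes. The injectivity and uniqueness of these maps are known [2], and here they follow directly from the construction.

The operator $O(\mu,\lambda)$ also detects whether a singular vector exists. *Let $N=\mu_1-\lambda_1$ be a non-negative integer. Then $M(\lambda)$ has a singular vector of weight $\mu$ if and only if the residue*
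$$\operatorname{Res}O(\mu,\lambda)=\sum_{|I|=N+1}f_I(\mu,\lambda)\,x_I,\tag{18}$$
*that is, the coefficient of $w^{-1}$, vanishes.*

The condition is clearly necessary. If it holds, write $|\mu\rangle=v_++v_-$, where $v_+\in M(\lambda)$ and $v_-$ involves only powers $w^b$ with $b\le-2$. Suppose that $v_-\neq0$. Choose a term $f_Iv_I$ of least height in $v_-$, and an index $\sigma$ occurring in $I$. By (8), the expansion of $(y_\sigma-\mu_\sigma)v_-$ contains
$$n_\sigma\epsilon_\sigma f_I\;x_{I-\sigma}\,w^{N-|I|+1}|\lambda\rangle,$$
which has a negative power of $w$. But $(y_\sigma-\mu_\sigma)v_-=-(y_\sigma-\mu_\sigma)v_+$ lies in $M(\lambda)$. This contradicts the uniqueness of expansions, so $|\mu\rangle\in M(\lambda)$.

In higher rank a vector can be killed by the positive modes without being an eigenvector of the zero modes; Bajnok found examples for $W_3$. These vectors are also covered. By (iii) the zero modes commute on them, so we may take such a vector $\xi\in M(\lambda)$ to lie in a generalised eigenspace, with eigenvalue $\mu$.

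The functional $g\mapsto\chi\big(g(W^2_0,\dots,W^r_0)\,\xi\big)$ on polynomials kills a power of the maximal ideal at $(\mu_2,\dots,\mu_r)$. It is therefore $g\mapsto(Dg)(\mu)$, for a constant coefficient differential operator $D$ in $\mu_2,\dots,\mu_r$. The vectors $\xi$ and $D|\mu\rangle$ then agree on every $\chi y_J$, and so
$$\xi=\sum_I(Df_I)(\mu,\lambda)\;x_I\,w^{N-|I|}|\lambda\rangle .$$

Let us see what these results say about the Virasoro algebra. Here the negative modes close under commutation. A product of series (14) can be reordered by (12) into a series of the same form, and such a series is determined by its action on $|h\rangle$. So (16) is an identity of operators. With $a=h'-h$,
$$O(h',h)=L_{-1}^a+f_2\,L_{-2}L_{-1}^{a-2}+f_3\,L_{-3}L_{-1}^{a-3}+\cdots,$$
where
$$3f_2=-a(a-1+2h),\qquad5f_3=-a(a-1)(a-2+3h)-f_2\big(4h'-8+\tfrac c2\big).$$
These are the coefficients of the pure powers of $L_{-1}$ in the conditions $L_1|h'\rangle=L_2|h'\rangle=0$.

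Two choices of path in (16) are particularly simple. Put $K(h)=O(h,0)$ and
$$X(h)=O(h+1,h)=L_{-1}-\frac{2h}3L_{-2}L_{-1}^{-1}+\frac{h(8h+c-8)}{15}L_{-3}L_{-1}^{-2}+\cdots .$$
Then the operator creating the singular vector at level $N=pq$ is
$$O_{p,q}=K(h+N)\,K(h)^{-1}=X(h+N-1)\cdots X(h+1)\,X(h),\qquad h=h_{p,q}(t).\tag{19}$$

The first expression has two factors, however large $p$ and $q$ may be. The second uses only integer powers of $L_{-1}$. If $h$ is replaced in $X(h)$ by $L_0$, standing on the right, it says that the singular vector is $X^N|h\rangle$. Neither expression depends on how $N$ factorises. The Kac labels enter only through the vanishing of the residue (18). For example,
$$\operatorname{Res}X(h)=-\frac{2h}3L_{-2},\qquad\operatorname{Res}X(h+1)X(h)=\frac{16h^2+(2c-10)h+c}{15}\,L_{-3},$$
which are the new factors of the Kac determinant at levels one and two.

We close by comparing these results with earlier ones. For the Virasoro algebra, the use of triangularity to prove uniqueness goes back to Kent and Fuchs, and was developed by Dörrzapf and Gato-Rivera [23]. Fuchs also showed that at each fixed level the coefficients are polynomial in $h$ and $c$. We know [7] through the account in [8], and we claim no priority for the Virasoro case of the existence statement (14).

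The invertibility of $\eta$ is familiar from Saito's flat structure [24]. The numbers $md+e_i$ label the modes of the Coxeter-twisted bosons used by Bakalov and Milanov [25], and Liu, Yang and Zhang [26] used the vector $\zeta$ to find the leading terms of W-constraints. Products such as (10) are Löwdin's device for projecting onto an eigenspace [27]. Hartwig and Shrivastava [28] have recently constructed an extremal projector for the Virasoro algebra, with denominators depending on $L_0$ and $c$. In (10) and (15), division by $L_{-1}$ leaves only integer denominators.

Compared with Watts's expressions, (10) holds as written at every central charge, and it extends to every $\mathfrak g$. It does contain positive modes, however. Extracting an individual coefficient still requires commutators, and we have not expressed each $f_I$ as an elementary function. The restriction $\kappa\ne0$ cannot be dropped: at the critical level $\mathcal W$ is commutative, and every non-zero vector of $M(\lambda)$ is singular.

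In summary, once complex powers of $W^r_{-1}$ are admitted, all the Verma modules of a principal W-algebra generate one module. It contains exactly one singular vector of each weight, up to scale. The singular vectors of the individual Verma modules, and all their factorisations (16), come from expanding one of these vectors in terms of another.
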